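\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pone}{\mathcal{P}_1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of propagation of chaos under environmental noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For interacting particles driven by a common space-dependent noise, Coghi and Flandoli proved that the expected $1$-Wasserstein distance between the empirical measure and the solution of a stochastic transport equation is at most a multiple of its initial value. We give a short proof under the same hypotheses. One $L^1$ estimate shows that the Picard map of the characteristics is a contraction on the whole time interval. It yields the existence of the limit, the bound with an explicit constant, and conditional propagation of chaos.
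\end{abstract}

\maketitle

\section{Introduction}

This note concerns $N$ particles in $\R^d$ which interact through a Lipschitz kernel $K$ and are all carried by one random velocity field:
\begin{equation}\label{particles}
dX^{i,N}_t=\frac1N\sum_{j=1}^N K\bigl(X^{i,N}_t-X^{j,N}_t\bigr)\,dt+\sum_{k=1}^\infty\sigma_k\bigl(X^{i,N}_t\bigr)\circ dB^k_t,\qquad i=1,\dots,N.
\end{equation}
The $B^k$ are independent real Brownian motions on $(\Omega,\F,\F_t,P)$, and the vector fields $\sigma_k$ satisfy Hypothesis~\ref{noise} below.

When each particle has its own Brownian motion, the noise averages out and the empirical measure
\[
S^N_t=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}
\]
has a deterministic limit \cite{Sz}. In \eqref{particles} the noise survives. Coghi and Flandoli \cite{CF} showed that the limit is a solution of the stochastic PDE
\begin{equation}\label{spde}
d\mu_t+\operatorname{div}(b_{\mu_t}\mu_t)\,dt+\sum_{k=1}^\infty\operatorname{div}(\sigma_k\mu_t)\circ dB^k_t=0,
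\qquad b_\nu(x):=\int K(x-y)\,\nu(dy),
\end{equation}
namely the one that is transported by its own characteristics. We construct this solution in Section~\ref{wellposed}, and check in the Appendix that it agrees with theirs.

Our purpose is to give a simpler proof of their main theorem, which we state in its strong form, with a random initial measure and the supremum in time inside the expectation. Throughout, $T>0$ is fixed, $L_K,L_\sigma>0$ are Lipschitz constants for $K$ and $(\sigma_k)$ as in \eqref{sigma}, and
\[
\lambda:=8L_K+144L_\sigma^2 .
\]

\begin{theorem}\label{main}
Assume Hypothesis~\ref{noise}. Let $\mu_0$ be an $\F_0$-measurable random probability measure with $\E\int|x|\,\mu_0(dx)<\infty$, and let $\mu$ be the solution of \eqref{spde} started from $\mu_0$. Then, for every $N$ and all $\F_0$-measurable initial positions of the particles,
\[
\E\Bigl[\sup_{t\le T}W_1(\mu_t,S^N_t)\Bigr]\le 2e^{\lambda T}\,\E\bigl[W_1(\mu_0,S^N_0)\bigr].
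\]
\end{theorem}

The two propagation of chaos results of \cite{CF} follow. For these, take $X^{i,N}_0=X^i_0$, where
\begin{equation}\label{exch}
(X^i_0)_{i\ge1}\ \text{is exchangeable and $\F_0$-measurable},\qquad \E\bigl[W_1(\mu_0,S^N_0)\bigr]\to0 .
\end{equation}
This covers i.i.d.\ positions whose law $\mu_0$ has a finite first moment. We write $\F^B_t$ for the filtration of the noise.

\begin{theorem}\label{chaos}
In the setting of Theorem~\ref{main}, assume \eqref{exch}. For $t\le T$ and $\phi,\phi_1,\dots,\phi_r\in C_b(\R^d)$ we have, in $L^1(\Omega)$ as $N\to\infty$, $\langle S^N_t,\phi\rangle\to\langle\mu_t,\phi\rangle$ and
\[
\E\Bigl[\prod_{j=1}^r\phi_j(X^{j,N}_t)\Bigm|\F^B_t\Bigr]\longrightarrow\E\Bigl[\prod_{j=1}^r\langle\mu_t,\phi_j\rangle\Bigm|\F^B_t\Bigr].
\]
If $\mu_0$ is deterministic, then $\mu_t$ is $\F^B_t$-measurable and the limit is $\prod_j\langle\mu_t,\phi_j\rangle$.
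\end{theorem}

\begin{theorem}\label{tagged}
Under the same assumptions, fix $r$ and let $X^r$ solve
\[
dX^r_t=b_{\mu_t}(X^r_t)\,dt+\sum_k\sigma_k(X^r_t)\,dB^k_t
\]
with initial value $X^r_0$. Then, for $N\ge r$,
\[
\E\Bigl[\sup_{t\le T}|X^{r,N}_t-X^r_t|\Bigr]\le e^{\lambda T}\,\E\bigl[W_1(\mu_0,S^N_0)\bigr].
\]
If $\mu_0$ is deterministic, then $\mu_t$ is the conditional law of $X^r_t$ given $\F^B_t$.
\end{theorem}

The proof in \cite{CF} has two levels. It first freezes the measure in the drift and builds a continuous stochastic flow, and then looks for a fixed point among measure-valued processes. It needs a conditional Burkholder--Davis--Gundy inequality, a proposition that exchanges conditional expectation with integration against a random measure, and several inductions over short time intervals.

Two observations remove these steps. First, the label of a particle can be made a coordinate of the probability space. The particle system, the limit and a coupling of the two then obey a single equation, and integration against the random initial measure becomes part of the expectation. Second, if $Z$ is the difference of two trajectories, the martingale term produces $\E(\int_0^t|Z_s|^2ds)^{1/2}$, which is singled out in \cite[Section~4]{CF} as the obstacle to a global estimate in $W_1$. This term is at most
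\[
\Bigl(\E\sup_{s\le t}|Z_s|\Bigr)^{1/2}\Bigl(\int_0^t\E|Z_s|\,ds\Bigr)^{1/2},
\]
which is small in an exponentially weighted norm. The equation is therefore a contraction on all of $[0,T]$, and Theorem~\ref{main} expresses the Lipschitz dependence of its fixed point on the initial value.

These devices are not new; our contribution is to combine them so that one estimate does all the work. Transporting an optimal coupling along characteristics is Dobrushin's method \cite{Do}. The labelled equation is a form of Dorogovtsev's equation with interaction \cite{Dor}, or of the conditional McKean--Vlasov equation \cite{KX,CG}. The weighted norm is Bielecki's \cite{Bi}, and the interpolation above is a standard companion of the Burkholder--Davis--Gundy inequality. The closest work in spirit is that of Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. Following Tanaka \cite{Ta}, they view the particle system as the limit equation on a finite probability space and obtain the mean field limit from the stability of a fixed point. Their noise is additive, as it is in \cite{GHM}, where the contraction is applied directly to processes.

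For multiplicative common noise, the later arguments known to us work under other assumptions. The results of \cite{Wa,GGK,Ro} are set in $W_p$ with $p\ge2$ and need the corresponding moments. Coghi and Gess \cite{CG} avoid flows, but keep the two-level construction, and use bounded coefficients and the bounded Lipschitz distance. With first moments only, Bao and Wang \cite[Proposition~2.1]{BW} apply It\^o's formula to $(\delta+|x|^2)^{1/2}$ in a model with i.i.d.\ data and additive common noise. That gives a bound at each fixed time, once well posedness has been obtained by a separate argument.

As in \cite{CF}, uniqueness refers to solutions transported by their characteristics. We do not discuss uniqueness among all distributional solutions; for smoother coefficients, see \cite{CG}.

Section~\ref{setting} fixes the assumptions and notation. Section~\ref{wellposed} contains the estimate and the construction of the solution, and Section~\ref{convergence} the proofs of Theorems~\ref{main}--\ref{tagged}. The Appendix states the two classical results that we quote and compares our definition of the solution with that of \cite{CF}.

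\section{Setting of the problem}\label{setting}

\subsection{The noise and the It\^o form}

All filtrations are completed, and the $B^k$ are Brownian motions with respect to $(\F_t)$. The assumption on the noise is that of \cite{CF}.

\begin{hyp}\label{noise}
The fields $\sigma_k:\R^d\to\R^d$ are $C^2$ and divergence free, $\sum_k|\sigma_k(x)|^2<\infty$ for all $x$, and $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$, where $Q$ is $C^2$ with bounded second derivatives and $Q(0)=\mathrm{Id}$.
\end{hyp}

With $f=\operatorname{Tr}Q$ we have $\sum_k|\sigma_k(x)-\sigma_k(y)|^2=2f(0)-f(x-y)-f(y-x)$. By Taylor's formula there is thus $L_\sigma>0$ such that
\begin{equation}\label{sigma}
\sum_k|\sigma_k(x)-\sigma_k(y)|^2\le L_\sigma^2|x-y|^2,\qquad \sum_k\sigma_k(x)\otimes\sigma_k(x)=\mathrm{Id}.
\end{equation}
The proofs use nothing else about the $\sigma_k$.

We give the equations the same rigorous meaning as \cite[Section~2.2]{CF}. The Stratonovich correction in \eqref{particles} vanishes under Hypothesis~\ref{noise}, so \eqref{particles} is read with It\^o integrals. It is a Lipschitz SDE in $\R^{dN}$ and has a pathwise unique solution. Equation \eqref{spde} is read as follows: $\langle\mu_t,\phi\rangle$ is continuous and adapted for $\phi\in C_b(\R^d)$, and for $\phi\in C^2_b(\R^d)$,
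\begin{equation}\label{weak}
\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle+\int_0^t\bigl\langle\mu_s,b_{\mu_s}\cdot\nabla\phi+\tfrac12\Delta\phi\bigr\rangle\,ds+\sum_k\int_0^t\langle\mu_s,\sigma_k\cdot\nabla\phi\rangle\,dB^k_s .
\end{equation}

\subsection{Definitions}

Let $\Pone$ be the set of probability measures on $\R^d$ with finite first moment. For $\mu,\nu\in\Pone$, the distance $W_1(\mu,\nu)$ is the infimum of $\int|x-y|\,dm$ over the couplings $m$ of $\mu$ and $\nu$. Integrating the Lipschitz bound for $K$ against a coupling gives
\begin{equation}\label{drift}
|b_\mu(x)-b_\nu(y)|\le L_K\bigl(|x-y|+W_1(\mu,\nu)\bigr).
\end{equation}
Let $\Ss$ be the set of continuous adapted $\Pone$-valued processes with $\E\sup_{t\le T}W_1(\mu_t,\delta_0)<\infty$.

A \emph{label space} is a Polish space $U$ together with an $\F_0$-measurable random probability measure $m$ on $U$. It defines the filtered probability space
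\[
\overline\Omega=\Omega\times U,\qquad \overline P(d\omega,du)=P(d\omega)\,m(\omega,du),\qquad \overline\F_t=\F_t\otimes\mathcal B(U),
\]
with expectation $\Eb$. Random variables on $\Omega$ are also regarded as defined on $\overline\Omega$. The $B^k$ remain independent Brownian motions for $(\overline\F_t)$. Indeed, if $A\in\F_s$, $C\in\mathcal B(U)$ and $G$ is a bounded function of the increments of the noise after time $s$, then $\Eb[1_{A\times C}G]=\E[1_Am(C)G]=\overline P(A\times C)\,\E G$.

For a continuous real or vector process $Z$ on $\overline\Omega$, put
\[
Z^*_t=\sup_{s\le t}|Z_s|,\qquad \|Z\|=\sup_{t\le T}e^{-\lambda t}\,\Eb Z^*_t .
\]
Since $\|Z\|\le\Eb Z^*_T\le e^{\lambda T}\|Z\|$, the continuous adapted $\R^d$-valued processes with finite norm form a Banach space $\Hs$. For $X\in\Hs$, let
\[
m^X_t(\omega):=X_t(\omega,\cdot)_\#\,m(\omega)
\]
be the distribution of the positions over the labels. By Fubini's theorem this process is adapted and is unaffected by changing $X$ on a null set. The pair $(X_s,Y_t)$ couples $m^X_s$ and $m^Y_t$, so $W_1(m^X_s,m^Y_t)\le\int|X_s-Y_t|\,dm$. It follows that $m^X\in\Ss$, with continuity by dominated convergence, and that
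\begin{equation}\label{push}
\|W_1(m^X,m^Y)\|\le\|X-Y\| .
\end{equation}

\section{Well posedness}\label{wellposed}

Fix a label space. For $X\in\Hs$ and $\mu\in\Ss$, define
\[
\Gamma(X,\mu)_t=\int_0^tb_{\mu_s}(X_s)\,ds+\sum_k\int_0^t\sigma_k(X_s)\,dB^k_s .
\]
An \emph{initial value} is an $\F_0\otimes\mathcal B(U)$-measurable map $\xi:\overline\Omega\to\R^d$ with $\Eb|\xi|<\infty$. We study the equation
\begin{equation}\label{char}
X=\xi+\Gamma(X,m^X).
\end{equation}

\begin{theorem}\label{wp}
For each initial value $\xi$, equation \eqref{char} has exactly one solution $X\in\Hs$, and $m^X$ satisfies \eqref{weak}. If $Y$ is the solution with initial value $\eta$, then
\begin{equation}\label{lip}
\|X-Y\|\le2\,\Eb|\xi-\eta| .
\end{equation}
\end{theorem}

\subsection{The estimate}

\begin{lemma}\label{key}
For $X,Y\in\Hs$ and $\mu,\nu\in\Ss$,
\[
\|\Gamma(X,\mu)-\Gamma(Y,\nu)\|\le\tfrac38\|X-Y\|+\tfrac18\|W_1(\mu,\nu)\| .
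\]
\end{lemma}

\begin{proof}
Write $Z=X-Y$, $w=W_1(\mu,\nu)$ and $D=\Gamma(X,\mu)-\Gamma(Y,\nu)$. By \eqref{drift}, \eqref{sigma} and Davis' inequality (Proposition~\ref{davis}),
\[
\Eb D^*_t\le L_K\int_0^t\Eb\bigl[|Z_s|+w_s\bigr]\,ds+3L_\sigma\,\Eb\Bigl[\Bigl(\int_0^t|Z_s|^2ds\Bigr)^{1/2}\Bigr].
\]
The first integral is at most $\lambda^{-1}e^{\lambda t}(\|Z\|+\|w\|)$. For the last term, use $|Z_s|^2\le Z^*_t|Z_s|$ and the Cauchy--Schwarz inequality:
\[
\Eb\Bigl[\Bigl(\int_0^t|Z_s|^2ds\Bigr)^{1/2}\Bigr]\le\bigl(\Eb Z^*_t\bigr)^{1/2}\Bigl(\int_0^t\Eb|Z_s|\,ds\Bigr)^{1/2}\le\lambda^{-1/2}e^{\lambda t}\|Z\| .
\]
Hence $\|D\|\le L_K\lambda^{-1}(\|Z\|+\|w\|)+3L_\sigma\lambda^{-1/2}\|Z\|$. By the choice of $\lambda$, we have $L_K\lambda^{-1}\le\frac18$ and $3L_\sigma\lambda^{-1/2}\le\frac14$.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem~\ref{wp}]
The process $\Gamma(0,\delta_0)$ is a Brownian motion with constant drift, so Lemma~\ref{key} shows that $\Gamma$ takes values in $\Hs$. Together with \eqref{push}, it gives
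\[
\|\Gamma(X,m^X)-\Gamma(Y,m^Y)\|\le\tfrac12\|X-Y\|\qquad\text{for all }X,Y\in\Hs .
\]
Banach's fixed point theorem gives existence and uniqueness. Two solutions satisfy $\|X-Y\|\le\Eb|\xi-\eta|+\frac12\|X-Y\|$, which is \eqref{lip}.

Let $\mu=m^X$ and $\phi\in C^2_b(\R^d)$. It\^o's formula on $\overline\Omega$ and \eqref{sigma} give
\[
\phi(X_t)=\phi(\xi)+\int_0^t\bigl(b_{\mu_s}\cdot\nabla\phi+\tfrac12\Delta\phi\bigr)(X_s)\,ds+\sum_k\int_0^t(\sigma_k\cdot\nabla\phi)(X_s)\,dB^k_s .
\]
Integrating against $m$ yields \eqref{weak}, provided that $\int_U\cdot\,dm$ commutes with the stochastic integral. For elementary integrands this is linearity, because $m$ is $\F_0$-measurable. It extends to all progressive integrands in $L^2(\overline P\otimes dt;\ell^2)$ by It\^o's isometry and Jensen's inequality, and our integrand is bounded in $\ell^2$.
\end{proof}

\begin{definition}\label{sol}
Let $\mu_0$ be $\F_0$-measurable with $\E\int|x|\,\mu_0(dx)<\infty$. The \emph{solution of \eqref{spde} started from $\mu_0$} is $\mu=m^X$, where $X$ solves \eqref{char} on the label space $(U,m)=(\R^d,\mu_0)$ with $\xi(\omega,x)=x$.
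\end{definition}

Any other way of labelling the initial mass leads to the same process.

\begin{lemma}\label{labels}
If $X$ solves \eqref{char} on an arbitrary label space $(U,m)$, then $m^X$ is the solution of \eqref{spde} started from $\mu_0:=\xi_\#m$.
\end{lemma}

\begin{proof}
Let $X^\circ$ and $\mu$ be the processes of Definition~\ref{sol}, and let $\theta(\omega,u)=(\omega,\xi(\omega,u))$. This map from $\Omega\times U$ to $\Omega\times\R^d$ preserves the measure, respects the filtrations and leaves the $B^k$ unchanged. Composition with $\theta$ therefore commutes with stochastic integration: this is clear for elementary integrands, and follows in general by approximation. Thus $X^\circ\circ\theta\in\Hs$ and $X^\circ\circ\theta=\xi+\Gamma(X^\circ\circ\theta,\mu)$. Also $m^{X^\circ\circ\theta}=\mu$, because $\xi_\#m=\mu_0$. So $X^\circ\circ\theta$ solves \eqref{char}, and by uniqueness it equals $X$.
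\end{proof}

\section{Convergence and propagation of chaos}\label{convergence}

We first compare two solutions of \eqref{spde}, and then observe that the empirical measure is one.

\begin{theorem}\label{stab}
Let $\mu$ and $\nu$ be the solutions of \eqref{spde} started from $\mu_0$ and $\nu_0$. Then
\[
e^{-\lambda T}\,\E\Bigl[\sup_{t\le T}W_1(\mu_t,\nu_t)\Bigr]\le\|W_1(\mu,\nu)\|\le2\,\E\bigl[W_1(\mu_0,\nu_0)\bigr].
\]
\end{theorem}

\begin{proof}
Take $U=\R^d\times\R^d$, and let $m$ be an $\F_0$-measurable optimal coupling of $\mu_0$ and $\nu_0$ (Proposition~\ref{select}). Let $X$ and $Y$ solve \eqref{char} with initial values $\xi(x,y)=x$ and $\eta(x,y)=y$. By Lemma~\ref{labels}, $m^X=\mu$ and $m^Y=\nu$. Hence \eqref{push} and \eqref{lip} give
\[
\|W_1(\mu,\nu)\|\le\|X-Y\|\le2\,\Eb|\xi-\eta|=2\,\E\bigl[W_1(\mu_0,\nu_0)\bigr].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
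We may assume that the right-hand side is finite, and then the $X^{i,N}_0$ are integrable. Take $U=\{1,\dots,N\}$ with the uniform measure, and $\xi(i)=X^{i,N}_0$. On this label space, \eqref{char} is the particle system \eqref{particles} and $m^X=S^N$. By Lemma~\ref{labels}, $S^N$ is the solution of \eqref{spde} started from $S^N_0$, and Theorem~\ref{stab} applies.
\end{proof}

\begin{remark}
The extension in \cite[Section~2.3]{CF} adds a drift $v(t,x)$ and lets the It\^o coefficients $\sigma_k$ depend on time. These are measurable, Lipschitz in $x$ and of linear growth, uniformly in $t$. The proofs above apply with $L_K$ increased by the Lipschitz constant of $v$. In \eqref{weak} one adds $v$ to the drift, replaces $\Delta\phi$ by $\sum_k(\sigma_k\otimes\sigma_k):D^2\phi$, and takes $\phi$ with compact support.
\end{remark}

\subsection{Propagation of chaos}

The passage from Theorem~\ref{main} to Theorem~\ref{chaos} is the usual counting argument, as in \cite{Sz,CF}.

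\begin{proof}[Proof of Theorem~\ref{chaos}]
By Theorem~\ref{main}, $W_1(S^N_t,\mu_t)\to0$ in probability. Convergence in $W_1$ implies weak convergence, so $\langle S^N_t,\phi\rangle\to\langle\mu_t,\phi\rangle$ in probability, and in $L^1$ by boundedness. The same then holds for products of such terms.

Permuting the particles gives the solution of \eqref{particles} with the same noise and permuted initial positions. These positions have the same law as before and are independent of the noise. Since the solution of a Lipschitz SDE is a measurable function of its initial value and the noise, the joint law of the particles and the noise is invariant under permutations. In particular, $\E[\prod_j\phi_j(X^{i_j,N}_t)\mid\F^B_t]$ is the same for all $r$-tuples $(i_1,\dots,i_r)$ of distinct indices.

Now $\prod_j\langle S^N_t,\phi_j\rangle$ is the average of $\prod_j\phi_j(X^{i_j,N}_t)$ over all $N^r$ tuples, and the proportion of tuples with a repeated index is at most $r(r-1)/(2N)$. Therefore
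\[
\Bigl|\E\Bigl[\prod_j\phi_j(X^{j,N}_t)-\prod_j\langle S^N_t,\phi_j\rangle\Bigm|\F^B_t\Bigr]\Bigr|\le\frac{r(r-1)}{N}\prod_j\sup|\phi_j| ,
\]
and the second convergence follows.

If $\mu_0$ is deterministic, the Picard iterates for \eqref{char} in Definition~\ref{sol}, started from $X=\xi$, are adapted to $\F^B_t\otimes\mathcal B(\R^d)$. Hence $\mu_t$ is $\F^B_t$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tagged}]
By \eqref{exch} the $X^i_0$ are integrable. Let $U$ be a single point, so that $\overline\Omega=\Omega$. By Lemma~\ref{key}, the map $Y\mapsto X^r_0+\Gamma(Y,\mu)$ is a contraction of $\Hs$, and its fixed point is $X^r$. The proof of Theorem~\ref{main} shows that $X^{r,N}\in\Hs$ and $S^N\in\Ss$, and we have $X^{r,N}=X^r_0+\Gamma(X^{r,N},S^N)$. Lemma~\ref{key} and Theorem~\ref{stab} now give
\[
\tfrac58\|X^{r,N}-X^r\|\le\tfrac18\|W_1(S^N,\mu)\|\le\tfrac14\,\E\bigl[W_1(S^N_0,\mu_0)\bigr],
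\]
which implies the first claim. For $\phi\in C_b(\R^d)$, permutation invariance gives
\[
\E[\phi(X^{r,N}_t)\mid\F^B_t]=\E[\langle S^N_t,\phi\rangle\mid\F^B_t].
\]
Letting $N\to\infty$, we obtain $\E[\phi(X^r_t)\mid\F^B_t]=\E[\langle\mu_t,\phi\rangle\mid\F^B_t]$. When $\mu_0$ is deterministic, the right-hand side is $\langle\mu_t,\phi\rangle$.
\end{proof}

\subsection{Rates}

As in \cite{CF}, any rate for the initial data carries over to Theorems~\ref{main} and~\ref{tagged}. For example, suppose that $d\ge3$ and that the positions are i.i.d.\ with a finite moment of some order $q>d/(d-1)$. Then $\E[W_1(\mu_0,S^N_0)]=O(N^{-1/d})$ by \cite[Theorem~1]{FG}, and both errors are $O(N^{-1/d})$.

\appendix
\section*{Appendix}

Beyond basic It\^o calculus, the proof of Theorem~\ref{main} quotes two classical results.

\begin{proposition}[Davis' inequality]\label{davis}
Let $M$ be a continuous $\R^d$-valued local martingale with $M_0=0$, and let $A=\sum_j\langle M^j\rangle$. Then $\E M^*_t\le3\,\E[A_t^{1/2}]$.
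\end{proposition}

The constant $3$ comes from Lenglart's inequality with exponent $1/2$ \cite[Chapter~IV, Proposition~4.7]{RY}, applied to $|M|^2$ and its dominating process $A$. Any other constant would only change $\lambda$.

\begin{proposition}[{\cite[Corollary~5.22]{Vi}}]\label{select}
If $\mu_0$ and $\nu_0$ are measurable maps from a measurable space to $\Pone$, there is a measurable map $\omega\mapsto m(\omega)$ such that $m(\omega)$ is a coupling of $\mu_0(\omega)$ and $\nu_0(\omega)$ with $\int|x-y|\,dm(\omega)=W_1(\mu_0(\omega),\nu_0(\omega))$.
\end{proposition}

It remains to check that our theorems concern the same process as those of \cite{CF}. None of the proofs above depends on this. For an adapted $\Pone$-valued process $\mu$ with $\E\sup_{t\le T}\int|x|\,d\mu_t<\infty$, let $X^\mu(t,x)$ be the version, continuous in $(t,x)$ (see \cite{Ku}), of the solution of
\[
dX_t=b_{\mu_t}(X_t)\,dt+\sum_k\sigma_k(X_t)\,dB^k_t,\qquad X_0=x .
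\]
In \cite{CF} the solution of \eqref{spde} is defined by the fixed point relation
\begin{equation}\label{fixed}
\mu_t=X^\mu(t,\cdot)_\#\,\mu_0,\qquad t\le T .
\end{equation}

\begin{proposition}
The process of Definition~\ref{sol} is the only such $\mu$ that satisfies \eqref{fixed}.
\end{proposition}

\begin{proof}
Work on the label space $(\R^d,\mu_0)$ with $\xi(\omega,x)=x$. Let $X$ solve \eqref{char}, and for a given $\mu$ put $\widetilde X_t=X^\mu(t,\xi)$. We claim that $\widetilde X=\xi+\Gamma(\widetilde X,\mu)$. Let $\xi_n$ be $\xi$ rounded to the grid $n^{-1}\mathbb Z^d$. It is $\overline\F_0$-measurable and takes countably many values, so $X^\mu(\cdot,\xi_n)$ satisfies this equation with $\xi_n$ in place of $\xi$. Almost surely $X^\mu(t,\xi_n)\to\widetilde X_t$ uniformly in $t$. By \eqref{sigma} and \eqref{drift} both integrals converge in probability, which proves the claim.

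If $\mu=m^X$, then $X$ and $\widetilde X$ solve the same Lipschitz SDE. They coincide, and \eqref{fixed} holds.

Conversely, \eqref{fixed} says that $\mu=m^{\widetilde X}$, so $\widetilde X$ solves \eqref{char}. Moreover $\widetilde X\in\Hs$, because $\sum_k|\sigma_k|^2=d$ and
\[
\Eb|b_{\mu_t}(\widetilde X_t)|\le|K(0)|+2L_K\,\E\int|x|\,d\mu_t
\]
is bounded in $t$. Theorem~\ref{wp} gives $\widetilde X=X$, and hence $\mu=m^X$.
\end{proof}

\end{document}
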